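\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bn}{\overline\nabla}

\title[Euclidean area growth of $\lambda$-hypersurfaces]
{Euclidean area growth and stability of $\lambda$-hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent We prove that properly embedded $\lambda$-hypersurfaces in $\R^{n+1}$ have Euclidean area growth, for every $n$ and every $\lambda$. The area ratios of all balls are bounded in terms of $n$, $\lambda$ and the weighted area. Properly immersed $\lambda$-hypersurfaces have Euclidean area growth if $|\lambda|\le\lambda_0(n)$. The exponent $n$ is optimal. We also give negative answers to two questions of Cheng and Wei on the stability of compact $\lambda$-hypersurfaces.
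\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $X:M\to\R^{n+1}$ be an immersion of a connected $n$-manifold without boundary, with unit normal field $N$ and mean curvature $H$, so that $\Delta X=HN$. The mean curvature flow moves a hypersurface with velocity $HN$. By the monotonicity formula of Huisken \cite{H}, its singularities are modeled on {\it self-shrinkers}, the solutions of $H+\la X,N\ra=0$. Colding and Minicozzi \cite{CM} classified the $\mathcal F$-stable self-shrinkers with polynomial area growth. Ding and Xin \cite{DX} proved that proper self-shrinkers have Euclidean area growth, and X. Cheng and Zhou \cite{CZ} proved the converse.

\noindent
Following Cheng and Wei \cite{CW1}, one calls $X$ {\it a $\lambda$-hypersurface} if
\begin{equation}\label{eq:lambda}
H+\la X,N\ra=\lambda
\end{equation}
for a constant $\lambda$. These are the stationary hypersurfaces of the Gaussian isoperimetric problem, see McGonagle and Ross \cite{MR}. We write
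$$
A(x,r)={\rm Area}(B_r(x)\cap X(M)),\qquad \Lambda=\int_Me^{-\frac{|X|^2}2}d\mu,
$$
where area is counted with multiplicity. For a proper $\lambda$-hypersurface, Cheng and Wei \cite[Theorem 5.1]{CW2} proved
\begin{equation}\label{eq:CW}
A(0,r)\le Cr^{\,n+\frac{\lambda^2}2-\frac12\inf(\lambda-H)^2-\frac12\inf H^2}\qquad(r\ge1).
\end{equation}
X. Cheng, Vieira and Zhou \cite{CVZ} extended this estimate to submanifolds of shrinking Ricci solitons with bounded weighted mean curvature. For $\lambda$-hypersurfaces their exponent is that of \eqref{eq:CW}.

\begin{remark}
The exponent in \eqref{eq:CW} is exact for round cylinders, but it equals $n+\frac{\lambda^2}2$ as soon as $H$ takes the values $0$ and $\lambda$. The exponent $n+\frac{\lambda^2}4$ can be extracted from the proof of \cite[Lemma 6.1]{CW2}. We know of no earlier general bound with a smaller exponent, even for embedded hypersurfaces.
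\end{remark}

\noindent
In this paper we remove the dependence of the exponent on $\lambda$. Our main result, Theorem \ref{thm:emb}, says that every properly embedded $\lambda$-hypersurface satisfies
$$
A(x,r)\le C\Lambda^Kr^n\qquad\text{for all }x\in\R^{n+1}\text{ and }r>0,
$$
with $C$ and $K$ depending only on $n$ and $\lambda$. For proper immersions, we obtain Euclidean area growth if the winding number is bounded on one side (Theorem \ref{thm:wind}), and with no extra hypothesis if $|\lambda|\le\lambda_0(n)$ (Theorem \ref{thm:imm}). We do not settle the remaining case, immersions with $|\lambda|>\lambda_0(n)$ and unbounded winding number. There we only have the exponent $n+\sup H(\lambda-H)$ of Proposition \ref{prop:kappa}.

\noindent
Sections 2 and 3 contain the estimates from which the area bounds of sections 4 and 5 are derived. In section 6, we show that a compact weakly stable $\lambda$-hypersurface exists if and only if $|\lambda|\ge1$, and that in every dimension there are non-round compact $\lambda$-hypersurfaces which are both $\mathcal F$-stable and weakly stable. This answers Problem 3.1 and the question in Remark 4.2 of \cite{CW2}.

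\section{The weighted area with a moving center}

\noindent
In sections 2--5, $X$ is a proper $\lambda$-hypersurface. Unless otherwise stated, $C$ and $c$ are positive constants which depend only on $n$ and $\lambda$ and are uniform for bounded $\lambda$. The Euclidean gradient is denoted by $\bn$. Since the area grows polynomially by \eqref{eq:CW} and $|H|\le|\lambda|+|X|$, the first variation formula
\begin{equation}\label{eq:fv}
\int_M\bigl({\rm div}_MW+H\la W,N\ra\bigr)d\mu=0
\end{equation}
holds for vector fields $W$ which, with their derivatives, have Gaussian decay.

\noindent
For a center $a\in\R^{n+1}$, put
$$
Z=X-a,\quad w_a=e^{-\frac{|Z|^2}2},\quad u=\la X,N\ra,\quad q=\la a,N\ra,\quad \zeta=\la Z,N\ra .
$$
Then \eqref{eq:lambda} reads $H+\zeta=\lambda-q$. We define
$$
G(a)=\int_Mw_a\,d\mu,\qquad D(a)=\int_Mq^2w_a\,d\mu,\qquad \delta(a)=\frac{D(a)}{G(a)},
$$
and the probability measure $d\pi_a=w_a\,d\mu/G(a)$. Note that $G(0)=\Lambda$. Let $\cR=\sum_ia_i\,\partial/\partial a_i$ be the radial derivative in $a$.

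\noindent
By Stokes' theorem, the vector measure $X_\#(N\,d\mu)$ is curl free. Hence it is the gradient of a function $\theta\in BV_{\rm loc}(\R^{n+1})$, unique up to an additive constant, which we call {\it the winding number}. By \eqref{eq:CW} and the Poincar\'e inequality, $\int_{B_r(0)}|\theta|$ grows polynomially. Thus we may set
$$
V(a)=\int_{\R^{n+1}}\theta(x)e^{-\frac{|x-a|^2}2}dx,\qquad\text{and}\qquad \bn V(a)=\int_MNw_a\,d\mu .
$$
The next two lemmas are forms of Huisken's formula. For self-shrinkers, such variations of the center were used in \cite{CM}.

\begin{lemma}\label{lem:ray}
If $\psi$ is constant, or smooth with compact support, then
\begin{equation}\label{eq:local}
\cR\int_M\psi(Z)w_a\,d\mu=\int_M\bigl\{(\lambda q-q^2)\psi-q\la\bn\psi,N\ra\bigr\}w_a\,d\mu .
\end{equation}
In particular,
\begin{equation}\label{eq:mono}
\cR(G-\lambda V)=-D .
\end{equation}
\end{lemma}

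\begin{proof}
We have $\cR(\psi w_a)=-\la a,\bn(\psi w_a)\ra$. Adding the integrand of \eqref{eq:fv} for $W=\psi w_aa$ cancels the tangential derivative and leaves $\{(H+\zeta)q\psi-q\la\bn\psi,N\ra\}w_a$. This gives \eqref{eq:local}. For \eqref{eq:mono}, take $\psi=1$ and use $\cR V=\int_Mqw_a\,d\mu$.
\end{proof}

\begin{lemma}\label{lem:F}
Let $F(a,t)=(2\pi t)^{-\frac n2}\int_Me^{-\frac{|X-a|^2}{2t}}d\mu$. For all $b\in\R^{n+1}$ and $\tau>0$,
$$
F(b,\tau)\le2^{\lambda^2/4}F\Bigl(\frac b2,\frac{3+\tau}4\Bigr).
$$
\end{lemma}

\begin{proof}
For $\frac12\le s\le1$, put $a=sb$, $t=1+s^2(\tau-1)$, $\rho=(2\pi t)^{-n/2}e^{-|Z|^2/2t}$ and $W=X-Z/t$. Then
$$
s\,\partial_s\rho=\Bigl(\frac{\la Z,W\ra}t-\frac{n(t-1)}t\Bigr)\rho,\qquad
{\rm div}_M(\rho W)=\Bigl(\frac{n(t-1)}t-\frac{\la Z^T,W\ra}t\Bigr)\rho .
$$
Since $H+\zeta/t=\lambda-\la W,N\ra$, formula \eqref{eq:fv} yields
$$
s\frac d{ds}F(a,t)=\int_M\bigl(\lambda-\la W,N\ra\bigr)\la W,N\ra\rho\,d\mu\le\frac{\lambda^2}4F(a,t).
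$$
Integrate in $s$.
\end{proof}

\begin{lemma}\label{lem:low}
If $y\in X(M)$ and $0\le s\le\frac12$, then $G(sy)\ge c$. In particular, $\Lambda\ge c$.
\end{lemma}

\begin{proof}
Let $\rho_0$ be the positive root of $\rho^2-|\lambda|\rho-n$. We claim that $f(s)={\rm dist}(sy,X(M))$ is at most $\rho_0$ on $[0,1]$. Otherwise, since $f(1)=0$, it has a maximum greater than $\rho_0$ at some $s_0<1$. Put $a=s_0y$. At any point of $M$ nearest to $a$, we have $Z=\zeta N$, $|\zeta|=f(s_0)$ and
$$
0\le\tfrac12\Delta|Z|^2=n+H\zeta=n+\lambda\zeta-\zeta^2-s_0\la y,Z\ra .
$$
Hence $\la y,Z\ra<0$ at every such point. Take $s_j\downarrow s_0$ and points $X_j\in X(M)$ nearest to $s_jy$. By properness, we may assume that they converge to a point nearest to $a$. Then, for large $j$,
$$
f(s_j)^2\ge|X_j-a|^2-2(s_j-s_0)\la y,X_j-a\ra>f(s_0)^2,
$$
a contradiction. The claim follows.

\noindent
Now let $s\le\frac12$ and choose $b\in X(M)$ with $|b-2sy|\le\rho_0$. Letting $\tau\to0$ in Lemma \ref{lem:F}, we get $F(\frac b2,\frac34)\ge2^{-\lambda^2/4}$. Since $\frac12|X-sy|^2\le\frac23|X-\frac b2|^2+\frac12\rho_0^2$, this bounds $G(sy)$ from below.
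\end{proof}

\begin{lemma}\label{lem:mom}
For every $a$, we have $\int_M(|Z|^2+u^2)\,d\pi_a\le C(1+\delta(a))$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:fv} with $W=w_aZ$ gives
$$
\int_M|Z|^2d\pi_a=n+\int_M(\lambda-q)\zeta\,d\pi_a\le n+\lambda^2+\delta(a)+\frac12\int_M|Z|^2d\pi_a .
$$
Moreover, $u^2\le2q^2+2|Z|^2$.
\end{proof}

\noindent
The following is a small refinement of the arguments in \cite{CZ, CVZ}.

\begin{proposition}\label{prop:kappa}
We have $G(a)\le C\Lambda$ for $|a|\le1$. If $\kappa=\sup H(\lambda-H)$, then
$$
A(0,r)\le C(n,\lambda,\kappa)\,\Lambda\, r^{n+\kappa}\qquad(r\ge1).
$$
\end{proposition}

\begin{proof}
Write $F(t)=F(0,t)$ and $\rho=(2\pi t)^{-n/2}e^{-|X|^2/2t}$. By \eqref{eq:fv} with $W=\rho X$,
$$
2tF'(t)=\int_M\Bigl(\frac{|X|^2}t-n\Bigr)\rho\,d\mu=\int_M\Bigl(Hu+\frac{u^2}t\Bigr)\rho\,d\mu .
$$
For $1\le t\le2$, we have $Hu+u^2/t\le\lambda u\le|X|^2/2t+\lambda^2$. Hence $2tF'\le(n+2\lambda^2)F$ and $F(2)\le C\Lambda$. The first assertion follows from $w_a\le e^{|a|^2/2}e^{-|X|^2/4}$.

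\noindent
For $t\ge2$, use $Hu\le\kappa$ and $u^2\le\lambda^2-2Hu$ to get $2tF'\le\{\kappa+(\lambda^2-2\kappa)/t\}F$. Thus $F(t)\le C(n,\lambda,\kappa)\Lambda t^{\kappa/2}$ for $t\ge2$. Finally, $A(0,r)\le Cr^nF(2r^2)$.
\end{proof}

\begin{remark}
Since $2H(\lambda-H)=\lambda^2-H^2-(\lambda-H)^2$, the exponent $n+\kappa$ exceeds neither that of \eqref{eq:CW} nor $n+\frac{\lambda^2}4$.
\end{remark}

\section{An upper bound of the area by the Fisher information}

\noindent
If $D(a)$ is small, then $a$ is close to the linear hyperplanes $N^\perp$ coming from the points of $M$ near $a$. So \eqref{eq:mono} suggests that $X(M)$ lies near a hyperplane at most scales. The idea of turning the drop of a monotone quantity into dimension and measure bounds comes from quantitative stratification, see Cheeger, Haslhofer and Naber \cite{CHN} and Naber and Valtorta \cite{NV}. In place of their covering arguments, we follow the entropy of the area measure along the heat flow. The information-theoretic identities that we use are classical \cite{St, V, GSV}.

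\noindent
For $z\in\R^{n+1}$, let $\hat\pi_z$ be the probability measure on $M$ proportional to $e^{-|X-z|^2-u^2}d\mu$.

\begin{lemma}\label{lem:hat}
Let $a,z\in\R^{n+1}$ and $d=|z-a|$. Then
\begin{equation}\label{eq:hat}
\int_M\la a,N\ra^2d\hat\pi_z\le Ce^{3d^2}\delta(a).
\end{equation}
If $d\le1$, then $\pi_a\le C\hat\pi_z$ on the set $\{|Z|\le4,\ |q|\le1\}$.
\end{lemma}

\begin{proof}
Put $\Phi=|X-z|^2+u^2$ and $\Psi=\Phi-\frac12|Z|^2$. Then $\hat\pi_z=e^{-\Psi}\pi_a/\int e^{-\Psi}d\pi_a$, and
$$
\max\bigl\{-d^2,\ \tfrac14\Phi-\tfrac32d^2\bigr\}\le\Psi\le\tfrac32|Z|^2+u^2+2d^2 .
$$
In particular $\pi_a\le e^{\Psi+d^2}\hat\pi_z$. This gives the last assertion, since $|u|\le|q|+|Z|$.

\noindent
By Lemma \ref{lem:mom}, $\int\Psi\,d\pi_a\le2d^2+C(1+\delta(a))$. If $\delta(a)\le1$, Jensen's inequality gives $\int e^{-\Psi}d\pi_a\ge ce^{-2d^2}$. Hence $\hat\pi_z\le Ce^{3d^2}\pi_a$, and \eqref{eq:hat} follows.

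\noindent
Let $\delta(a)>1$. Since $e^{-\Psi}$ is a decreasing function of $\Psi$, we have $\int\Psi\,d\hat\pi_z\le\int\Psi\,d\pi_a$. Also
$$
\la a,N\ra^2\le2u^2+2|Z|^2\le4\Phi+4d^2\le16\Psi+28d^2 .
$$
So the left side of \eqref{eq:hat} is at most $C(1+d^2+\delta(a))\le Ce^{3d^2}\delta(a)$.
\end{proof}

\noindent
Fix $x\in\R^{n+1}$ and $R\ge2$ with $A(x,R)>0$. Let $Y$ be the image of a random point of $X^{-1}(B_R(x))$, chosen according to the normalized area measure. Let $\xi$ be a standard Gaussian vector in $\R^{n+1}$ independent of $Y$. For $r>0$, put
$$
a_r=\frac Yr,\qquad z_r=a_r+\frac\xi{\sqrt{12}},\qquad\Sigma_r=12\,{\rm Cov}(a_r\mid z_r).
$$
The conditional covariance $\Sigma_r$ is a nonnegative symmetric matrix which is a function of $z_r$. Denote its eigenvalues by $\sigma_1\le\sigma_2\le\cdots$, and define
$$
T_r=\int_M\la\Sigma_rN,N\ra\,d\hat\pi_{z_r}\ \ge\sigma_1,\qquad P(r)={\rm Prob}\bigl(\sigma_2\le\tfrac12\bigr).
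$$

\begin{lemma}\label{lem:T}
We have $\E\,T_r\le C\,\E\,\delta(Y/r)$.
\end{lemma}

\begin{proof}
For each fixed vector $v$, we have $\la\Sigma_rv,v\ra\le12\,\E[\la a_r,v\ra^2\mid z_r]$. The measure $\hat\pi_{z_r}$ depends only on $z_r$. So Fubini's theorem and \eqref{eq:hat} give
$$
\E\,T_r\le12\,\E\int_M\la a_r,N\ra^2d\hat\pi_{z_r}\le C\,\E\bigl[e^{|\xi|^2/4}\delta(a_r)\bigr].
$$
The two factors are independent, and $\E\,e^{|\xi|^2/4}=2^{(n+1)/2}$.
\end{proof}

\begin{proposition}\label{prop:main}
There is a constant $C_0=C_0(n,\lambda)\ge1$ such that
\begin{equation}\label{eq:main}
\log\frac{A(x,R)}{R^n}\le C+\E\log G(Y/2)+\int_2^R\Bigl\{C_0\,\E\,\delta(Y/r)-\frac14P(r)\Bigr\}\frac{dr}r .
\end{equation}
\end{proposition}

\begin{proof}
Let $p_t$ be the density of $Y+\sqrt t\,\xi$. Its entropy and Fisher information are
$$
h(t)=-\int p_t\log p_t,\qquad J(t)=\int p_t|\bn\log p_t|^2 .
$$
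Since $Y$ is bounded, $p_t$ is a positive solution of $\partial_tp=\frac12\overline\Delta p$ with Gaussian decay. Integration by parts gives the identities (see \cite{St, V})
$$
h'=\frac12J,\qquad J'=-\int p_t|\bn^2\log p_t|^2 .
$$
From now on let $t=r^2/12$, so that $Y+\sqrt t\,\xi=rz_r$. Differentiating the Gaussian convolution twice, we obtain $\bn^2\log p_t(rz_r)=(\Sigma_r-I)/t$. Therefore
$$
-t^2J'(t)=\E|I-\Sigma_r|^2\ge Q(t):=\E(1-\sigma_1)_+^2+\tfrac14P(r).
$$
Put $t_0=\frac13$ and $t_1=R^2/12$. Using $J(t_1)\ge0$ and $Q\le\frac54$, we get
$$
h(t_1)-h(t_0)\ge\frac12\int_{t_0}^{t_1}Q(t)\frac{t-t_0}{t^2}dt\ge\int_2^RQ\,\frac{dr}r-\frac58 .
$$
We have $(1-\sigma_1)_+^2\ge1-2T_r$. Also $h(t_1)\le(n+1)\log R+C$, because Gaussians maximize the entropy for a given second moment. Hence
\begin{equation}\label{eq:hup}
h(t_0)\le n\log R+C+\int_2^R\Bigl\{2\,\E\,T_r-\frac14P(r)\Bigr\}\frac{dr}r .
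\end{equation}

\noindent
For the lower bound, note that $\frac12|X-\frac Y2|^2\le\frac35|X-\frac y2|^2+\frac34|y-Y|^2$ for every $y\in\R^{n+1}$. By Lemma \ref{lem:F},
$$
A(x,R)\,p_{t_0}(y)\le CF\bigl(y,\tfrac13\bigr)\le CF\bigl(\tfrac y2,\tfrac56\bigr)\le Ce^{\frac34|y-Y|^2}G(Y/2).
$$
Putting $y=Y+\sqrt{t_0}\,\xi$ and taking the expectation of the logarithm, we find
$$
h(t_0)\ge\log A(x,R)-\E\log G(Y/2)-C .
$$
Together with \eqref{eq:hup} and Lemma \ref{lem:T}, this proves \eqref{eq:main}.
\end{proof}

\section{Euclidean area growth for embedded $\lambda$-hypersurfaces}

\noindent
For a self-shrinker, $F(a,t)$ attains its maximum at $(0,1)$ \cite{CM}, which bounds the area ratios of all balls by $C\Lambda$. For $\lambda\ne0$, Huisken's formula loses a factor $2^{\lambda^2/4}$ at each dyadic scale, as in Lemma \ref{lem:F}. In this section we show that these losses do not accumulate.

\begin{theorem}\label{thm:emb}
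Let $X:M\to\R^{n+1}$ be a properly embedded $\lambda$-hypersurface. There are constants $C$ and $K$, depending only on $n$ and $\lambda$, such that
$$
{\rm Area}(B_r(x)\cap X(M))\le C\Lambda^Kr^n
$$
for all $x\in\R^{n+1}$ and all $r>0$.
\end{theorem}

\begin{proof}
The complement of $X(M)$ has two components. Let $\Omega$ be the one into which $N$ points. We take $\theta=1_\Omega$ if $\lambda\le0$, and $\theta=1_\Omega-1$ if $\lambda>0$. Then $\mathcal E=G-\lambda V$ satisfies
$$
G\le\mathcal E\le G+(2\pi)^{\frac{n+1}2}|\lambda| .
$$
By \eqref{eq:mono}, $\mathcal E$ is non-increasing along rays from the origin. Since $\Lambda\ge c$, we have $G\le\mathcal E\le\mathcal E(0)\le C\Lambda$ everywhere.

\noindent
Let $y\in X(M)$ and $r\ge2$. By Lemma \ref{lem:low}, $c\le\mathcal E\le CG$ at $y/r$. Hence
$$
\delta(y/r)\le C\,\frac{D(y/r)}{\mathcal E(y/r)}=C\,r\frac d{dr}\log\mathcal E(y/r),
$$
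and therefore
$$
\int_2^R\delta(y/r)\frac{dr}r\le C\log\frac{\mathcal E(0)}c .
$$
Proposition \ref{prop:main} now gives $A(x,R)\le C\Lambda^KR^n$ for $R\ge2$, with some $K\ge1$.

\noindent
If $R\le2$, Lemma \ref{lem:F} yields
$$
A(x,R)\le CR^nF(x,R^2/4)\le CR^nG(x/2)\le C\Lambda R^n .
$$
As $\Lambda\ge c$, the theorem follows.
\end{proof}

\begin{remark}
The exponent $n$ is optimal for every $\lambda$, as a hyperplane at distance $|\lambda|$ from the origin shows. Theorem \ref{thm:emb} also implies that the Colding--Minicozzi entropy $\sup_{a,t}F(a,t)$ is at most $C\Lambda^K$. With \cite[Theorem 6.1]{CW2}, it shows that the area growth of a non-compact properly embedded $\lambda$-hypersurface lies between linear and Euclidean, and both extremes occur.
\end{remark}

\begin{theorem}\label{thm:wind}
Let $X$ be a properly immersed $\lambda$-hypersurface such that $\lambda\theta$ is bounded from above. Then $\sup_{x,r}r^{-n}A(x,r)<\infty$.
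\end{theorem}

\begin{proof}
After adding a constant to $\theta$, we may assume $\lambda\theta\le0$. As before, $G\le\mathcal E\le\mathcal E(0)$. For $y\in X(M)$, Lemma \ref{lem:low} and \eqref{eq:mono} give
$$
\int_2^R\delta(y/r)\frac{dr}r\le\frac1c\int_2^RD(y/r)\frac{dr}r\le\frac{\mathcal E(0)}c .
$$
The rest of the preceding proof applies, with constants depending on $\mathcal E(0)$.
\end{proof}

\section{Euclidean area growth for immersed $\lambda$-hypersurfaces}

\noindent
For a general immersion, $V$ may be unbounded. In this section we subtract from $V$ the value of $\theta$ on the two sides of an approximating hyperplane. The error made in this way is paid for by the term $P(r)$ in \eqref{eq:main}. We assume $|\lambda|\le\frac18$, so that all constants depend only on $n$.

\noindent
Fix a smooth function $\varphi:\R^{n+1}\times S^n\to[0,1]$ with $\varphi(x,-e)=\varphi(x,e)$ such that
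$$
\varphi=1\ \text{ if }|x|\le2\text{ and }|\la x,e\ra|\ge\tfrac38,\qquad
\varphi=0\ \text{ if }|x|\ge3\text{ or }|\la x,e\ra|\le\tfrac14 .
$$
The mass outside a slab is measured by
$$
m_e(a)=\int_M\varphi(Z,e)^2w_a\,d\mu,\qquad\eta(a)=\min_{e\in S^n}\frac{m_e(a)}{G(a)}\le1 .
$$

\begin{lemma}\label{lem:ray2}
If $|\lambda|$ is smaller than a constant depending on $n$, then for $y\in\R^{n+1}$ and $R\ge2$,
$$
\int_2^R\delta(y/r)\frac{dr}r\le3\log\frac{3G(y/R)}{G(y/2)}+C|\lambda|\int_2^R\eta(y/r)\frac{dr}r .
$$
\end{lemma}

\begin{proof}
For $\lambda=0$ this follows from \eqref{eq:mono}, so let $\lambda\ne0$. Choose a smooth radial function $\beta\ge0$ supported in $B_{1/8}(0)$, with $\int\beta=(2\pi)^{(n+1)/2}$. Put
$$
\Theta(a)=\int\theta(x)\beta(x-a)\,dx,\qquad U_e(a)=V(a)-\frac{\Theta(a+e)+\Theta(a-e)}2 .
$$
Then $\bn\Theta(a+x)=\int_M\beta(Z-x)N\,d\mu$. We first prove three estimates:
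\begin{gather}
|U_e|\le CG,\label{eq:U1}\\
|U_e-U_{e'}|\le C_1(m_e+m_{e'}),\label{eq:U2}\\
|\cR(V-U_e)|\le C(m_e+D),\qquad\cR m_e\le C(m_e+D).\label{eq:U3}
\end{gather}

\noindent
The radial function $e^{-|x|^2/2}-\beta(x)$ has integral zero. So it is the divergence of a radial field $W$ with $|W|\le Ce^{-|x|^2/2}$, and
$$
|V(a)-\Theta(a)|=\Bigl|\int_M\la W(Z),N\ra\,d\mu\Bigr|\le CG(a).
$$
Also $|\bn\Theta|\le CG(a)$ on $\overline{B_1(a)}$. This proves \eqref{eq:U1}.

\noindent
For \eqref{eq:U2}, we may assume $\la e,e'\ra\ge0$, because $U_e$ and $m_e$ are even in $e$. A point $x$ of the segment $[e,e']$ satisfies $\la x,e+e'\ra\ge1$. Hence one of $\varphi(\cdot,e)$ and $\varphi(\cdot,e')$ equals $1$ on $B_{1/8}(\pm x)$. Thus $|\bn\Theta(a\pm x)|\le C(m_e+m_{e'})$, and we integrate along the segment.

\noindent
Finally, $\cR[\Theta(a\pm e)]=\int_M\beta(Z\mp e)q\,d\mu$, and $\varphi(\cdot,e)=1$ on $B_{1/8}(\pm e)$. With $|q|\le1+q^2$, this gives the first part of \eqref{eq:U3}. The second part follows from \eqref{eq:local} with $\psi=\varphi^2$, since $2\varphi|q||\bn\varphi|\le\varphi^2+Cq^2$.

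\noindent
Now define
$$
\mathcal E_e=G-\lambda U_e+2C_1|\lambda|m_e,\qquad\widetilde{\mathcal E}=\min_{e\in S^n}\mathcal E_e .
$$
For small $|\lambda|$, it follows from \eqref{eq:mono}, \eqref{eq:U1} and \eqref{eq:U3} that
$$
\tfrac12G\le\mathcal E_e\le\tfrac32G,\qquad\cR\mathcal E_e\le-\tfrac12D+C|\lambda|m_e .
$$
If $e$ attains the minimum at $a$, then \eqref{eq:U2} gives
$$
2C_1m_e\le2C_1m_{e'}+C_1(m_e+m_{e'})
$$
for every $e'$. Hence $m_e\le3\eta G$ at $a$. The function $\widetilde{\mathcal E}$ is locally Lipschitz. Where it is differentiable along a ray, its derivative equals that of any minimizing $\mathcal E_e$. Therefore
$$
\cR\log\widetilde{\mathcal E}\le-\tfrac13\delta+C|\lambda|\eta
$$
almost everywhere on each ray. Integrate from $y/R$ to $y/2$.
\end{proof}

\noindent
The next lemma is a height estimate in terms of the tilt, of the kind familiar from the regularity theory of varifolds. Here $e^T=e-\la e,N\ra N$.

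\begin{lemma}\label{lem:tilt}
For all $a\in\R^{n+1}$ and $e\in S^n$,
$$
m_e(a)\le C\int_{\{|Z|\le4\}}|e^T|^2w_a\,d\mu+CD(a).
$$
\end{lemma}

\begin{proof}
Let $\chi=\chi(Z)$ be a cut-off function, equal to $1$ for $|Z|\le3$ and to $0$ for $|Z|\ge4$. Let $f$ be a smooth odd function which vanishes on $[-\frac18,\frac18]$ and has $0<f'\le1$ elsewhere. We evaluate $f$ at $s=\la Z,e\ra$. Formula \eqref{eq:fv} with $W=f\chi^2w_ae$, together with $H+\zeta=\lambda-q$, gives
\begin{multline*}
\int_Mf\chi^2\bigl(s-\lambda\la N,e\ra\bigr)w_a\,d\mu\\
=\int_M\bigl\{f'\chi^2|e^T|^2+2f\chi\la\bn\chi,e^T\ra-f\chi^2q\la N,e\ra\bigr\}w_a\,d\mu .
\end{multline*}
Since $|\lambda|\le\frac18$, we have $f\cdot(s-\lambda\la N,e\ra)\ge f^2$. By Young's inequality, $\int f^2\chi^2w_a\,d\mu$ is bounded by the right side of the lemma. It remains to note that $\varphi^2\le Cf^2\chi^2$.
\end{proof}

\begin{lemma}\label{lem:eta}
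In the notation of section 3, $\E\,\eta(Y/r)\le C\{\E\,\delta(Y/r)+P(r)\}$.
\end{lemma}

\begin{proof}
Write $a=a_r$ and $z=z_r$. Suppose that $|\xi|\le1$ and $\sigma_2>\frac12$. Let $e$ be a unit eigenvector of $\Sigma_r$ for $\sigma_1$. Then $\la\Sigma_rN,N\ra\ge\frac12|e^T|^2$, so $\int|e^T|^2d\hat\pi_z\le2T_r$. Since $\pi_a(|q|>1)\le\delta(a)$, the last assertion of Lemma \ref{lem:hat} gives
$$
\int_{\{|Z|\le4\}}|e^T|^2d\pi_a\le\delta(a)+CT_r .
$$
By Lemma \ref{lem:tilt}, $\eta(a)\le C(\delta(a)+T_r)$. As $\eta\le1$, in all cases we have
$$
\eta(a)\,1_{\{|\xi|\le1\}}\le C(\delta(a)+T_r)+1_{\{\sigma_2\le1/2\}} .
$$
Take expectations, and use Lemma \ref{lem:T} and the independence of $a$ and $\xi$.
\end{proof}

\begin{theorem}\label{thm:imm}
There are positive constants $\lambda_0$, $C$ and $K$, depending only on $n$, such that every properly immersed $\lambda$-hypersurface in $\R^{n+1}$ with $|\lambda|\le\lambda_0$ satisfies
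$$
{\rm Area}(B_r(0)\cap X(M))\le C\Lambda^Kr^n\qquad(r\ge1).
$$
\end{theorem}

\begin{proof}
It suffices to bound $A(0,R)$ for $R\ge2$ with $A(0,R)>0$. Take $x=0$ in section 3, and put
$$
I=\int_2^R\E\,\delta(Y/r)\frac{dr}r,\qquad\Pi=\int_2^RP(r)\frac{dr}r,\qquad\ell=\E\log G(Y/2).
$$
These numbers are finite. Since $|Y/R|\le1$, Proposition \ref{prop:kappa} gives $G(Y/R)\le C\Lambda$. By Lemmas \ref{lem:ray2} and \ref{lem:eta},
$$
I\le C+3(\log\Lambda-\ell)+C_2|\lambda|(I+\Pi).
$$
Choose $\lambda_0$ so small that Lemma \ref{lem:ray2} applies and $8C_0C_2\lambda_0\le1$. Then $C_2|\lambda|\le\frac12$, and so
$$
C_0I\le C+6C_0(\log\Lambda-\ell)+\tfrac14\Pi .
$$
When we substitute this in \eqref{eq:main}, the terms with $\Pi$ cancel:
$$
\log\frac{A(0,R)}{R^n}\le C+6C_0\log\Lambda-(6C_0-1)\ell .
$$
By Lemma \ref{lem:low}, $\ell\ge\log c$. This completes the proof.
\end{proof}

\noindent
Theorems \ref{thm:wind} and \ref{thm:imm} leave the following open.

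\begin{problem}
Does a properly immersed $\lambda$-hypersurface have Euclidean area growth when $|\lambda|>\lambda_0(n)$ and $\lambda\theta$ is unbounded from above?
\end{problem}

\begin{remark}
For $|\lambda|\ge2$, a positive answer would need more than the tools used here. Put $k=n+\frac{\lambda^2}4$. Consider the $O(n+1)$-invariant measure on pairs $(x,N)\in\R^{n+1}\times S^n$ which is concentrated on $\la x,N\ra=\frac\lambda2$ and gives mass $(r^2-\frac{\lambda^2}4)_+^{k/2}$ to $\{|x|<r\}$. It satisfies \eqref{eq:lambda} and \eqref{eq:fv} with $H=\frac\lambda2$. Indeed, by symmetry it suffices to test $W=f(|x|)x$, for which the integral is
$$
k\int_{|\lambda|/2}^\infty\Bigl\{f(r)\bigl(r^2-\tfrac{\lambda^2}4\bigr)^{k/2}\Bigr\}'dr=0 .
$$
Its mean normal is radial, so $\theta$ exists. For $|\lambda|\ge2$, its function $G$ has a positive lower bound, as in Lemma \ref{lem:low}. Yet its mass grows like $r^k$. This diffuse varifold is not a hypersurface, so it does not answer the problem.
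\end{remark}

\section{The $\mathcal F$-stability and the weak stability of compact $\lambda$-hypersurfaces}

\noindent
Let $S$ be the squared norm of the second fundamental form, and put
$$
\mathcal Q(f)=\int_M\bigl\{|\nabla f|^2-(S+1-\lambda^2)f^2\bigr\}e^{-\frac{|X|^2}2}d\mu .
$$
We use the notions of stability from \cite{CW2}. A compact $\lambda$-hypersurface is {\it weakly stable} if $\mathcal Q(f)\ge0$ whenever $\int_Mfe^{-|X|^2/2}d\mu=0$, see \cite[Theorem 4.1]{CW2}. It is {\it $\mathcal F$-stable} if, for each normal variation $fN$, some variation of the center and the scale makes the second variation of the $\mathcal F$-functional nonnegative. When center and scale are kept fixed, that second variation is $(4\pi)^{-n/2}\mathcal Q(f)$ by \cite[Theorem 3.1]{CW2}. Hence $\mathcal Q\ge0$ implies both kinds of stability.

\noindent
Cheng and Wei determined the stable round spheres, and asked, for each of the two notions, whether there are no other compact stable $\lambda$-hypersurfaces. Non-round convex $\lambda$-hypersurfaces were found by Chang \cite{Ch} for $n=1$, and by Cheng, Lai and Wei \cite{CLW} for $n\ge2$ and $-2/\sqrt{n+2}<\lambda<0$. We obtain stable examples by bifurcation. The test functions in part (1) below were used in \cite{MR}, and for spheres in \cite{CW2}.

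\begin{theorem}\label{thm:stab}
Let $n\ge1$.
\begin{enumerate}
\item A compact weakly stable $\lambda$-hypersurface in $\R^{n+1}$ exists if and only if $|\lambda|\ge1$.
\item For each integer $k\ge3$, put $r_k=\sqrt{(k-1)(k+n)}$. Arbitrarily close to $S^n(r_k)$ there are non-round, compact, embedded, strictly convex $\lambda$-hypersurfaces, with $\lambda$ close to $n/r_k-r_k$, which are $\mathcal F$-stable and weakly stable.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The sphere $S^n(r)$ with its inner normal has $\lambda=n/r-r$. By \cite[Theorem 4.2]{CW2}, it is weakly stable when $|\lambda|\ge1$. Conversely, let $M$ be compact and $|\lambda|<1$. Since $n+1\ge2$, there is $a\ne0$ such that $f=\la N,a\ra$ has weighted mean zero. By compactness, $f\not\equiv0$. From $\Delta f-\la X,\nabla f\ra=-Sf$, see \cite[Lemma 2.1]{CW2}, we get
$$
\mathcal Q(f)=(\lambda^2-1)\int_Mf^2e^{-\frac{|X|^2}2}d\mu<0 .
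$$

\noindent
(2) For a small $O(n)$-invariant function $v\in C^{2,\alpha}(S^n)$, consider the radial graph $X=(r+v(\omega))\omega$ with its inner normal, and set
$$
\mathcal G(r,v)=H+\la X,N\ra-\Bigl(\frac nr-r\Bigr).
$$
This is a smooth map into the $O(n)$-invariant functions in $C^{0,\alpha}(S^n)$. It satisfies $\mathcal G(r,0)=0$ and
$$
\partial_v\mathcal G(r,0)=-r^{-2}(\Delta_{S^n}+n)-1 .
$$
On the zonal harmonic $Y_j$ of degree $j$, this operator acts as multiplication by $r^{-2}(j-1)(j+n)-1$. At $r=r_k$, its kernel is therefore spanned by $Y_k$, and its range is the $L^2$-orthogonal complement of $Y_k$. The multiplier of $Y_k$ has nonzero derivative in $r$.

\noindent
By the theorem of Crandall and Rabinowitz \cite[Theorem 1.7]{CR}, there is a continuous curve of solutions $(r(s),v(s))$ with $r(0)=r_k$ and $v(s)=sY_k+o(s)$ in $C^{2,\alpha}$. For small $s\ne0$, they are embedded and strictly convex $\lambda$-hypersurfaces, and they are smooth by elliptic regularity. They are not round, because $v(s)$ is not constant and a round solution of \eqref{eq:lambda} is centered at the origin.

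\noindent
Put $m=r_k^2-n$. Since $k\ge3$, we have $m\ge n+6$. As $s\to0$, the function $S+1-\lambda^2$ converges uniformly to
$$
\frac n{r_k^2}+1-\frac{m^2}{r_k^2}=\frac{2n+m-m^2}{r_k^2}<0 .
$$
Hence $\mathcal Q$ is positive definite for small $s$.
\end{proof}

\end{document}
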